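\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to optimal Orlicz-Sobolev domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cianchi and Musil which decides whether there is a largest Orlicz-Sobolev space embedded into a prescribed Orlicz space, and identifies that space. All Young functions are allowed. The proof starts from the Gagliardo-Nirenberg inequality, and uses no reduction principle, symmetrization or duality. It rests on a discrete criterion for the embedding which is sublinear in the inverse of the Young function of the domain.
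\end{abstract}

\maketitle

\section{Introduction}

This note is about the embedding
\begin{equation}\label{sob0}
W^{m,A}_0(\Omega)\to L^B(\Omega).
\end{equation}
Here $\Omega$ is a nonempty open subset of $\rn$ of finite measure, $1\le m<n$, the functions $A$ and $B$ are Young functions, and the arrow denotes a continuous inclusion. Given $B$, a space $W^{m,A}_0(\Omega)$ satisfying \eqref{sob0} is called the optimal Orlicz-Sobolev domain if every other space of this kind satisfying \eqref{sob0} is embedded into it. An optimal Orlicz target, for a given $A$, is defined symmetrically.

Cianchi \cite{C96,C06} proved that an optimal target always exists. An optimal domain may be missing. For $m=1$, this was discovered for the target $L^\infty(\Omega)$ by Cianchi and Pick \cite{CP}, and for the target $\exp L^{\frac n{n-1}}(\Omega)$ by Kerman and Pick (see \cite{Pick}). Musil \cite{Musil} then solved the problem for Marcinkiewicz targets. The answer for Orlicz targets is due to Cianchi and Musil \cite{CM}. They associate with $B$ an explicit Young function $B_n$, and show that an optimal domain exists precisely when the upper Boyd index of $B_n$ is less than $n/m$. In that case the optimal domain is $W^{m,B_n}_0(\Omega)$.

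The proof in \cite{CM} first replaces \eqref{sob0} with a one-dimensional Hardy inequality, by the reduction principle of \cite{KP,CPS}. It then shows that weak and strong type estimates for the Hardy operator are equivalent, applies Theorems A and B of \cite{Musil}, and translates the resulting integral condition on a Young conjugate into a condition on indices. The simplest later approach known to us is that of Musil, Pick and Tak\'a\v c \cite{MPT}. It combines the reduction principle with an analysis of the fundamental function of the optimal rearrangement-invariant domain, and with their ``principal alternative''. The latter is in turn derived from a description of endpoint spaces as unions and intersections of Orlicz spaces.

Our purpose is to prove the theorem without any of these tools. We show directly that \eqref{sob0} holds if and only if
\begin{equation}\label{crit}
\sum_{k=0}^{l}2^{-k\frac mn}A^{-1}(2^k\eps_k)\le C\,B^{-1}(2^l)
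\quad\text{whenever $l\ge0$, $\eps_k\ge0$ and $\textstyle\sum_k\eps_k\le1$,}
\end{equation}
for some constant $C$. The sum in \eqref{crit} is linear in $A^{-1}$, and the inverses of Young functions form a convex cone. A domain can therefore be enlarged simply by adding a series of concave functions to $A^{-1}$. The index condition comes from taking equal weights $\eps_k$ on a block of consecutive indices.

Several ingredients have earlier sources. The truncation method is Maz'ya's \cite{Mazya}, and cutting at levels whose level sets have geometrically decreasing measure is a device of Tartar \cite{Tartar}. Splitting a sum at a place that depends on the point is Hedberg's idea \cite{Hedberg}, carried over to Orlicz spaces in \cite{CS}. The candidate $B_n$ comes from \cite{Musil,CM}, and enlargements of Orlicz spaces by explicit constructions appear in \cite{CP,Pick,Musil}. Other characterizations of \eqref{sob0} are contained in \cite{C96,C06,Musil,CM}. What we contribute is the form \eqref{crit}, its direct proof, and the short deduction of the theorem from it.

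The companion theorems of \cite{CM}, on John domains, on $\rn$ and for Frostman measures, follow from the same argument. For these variants only, we quote the reduction principles that are also used in \cite{CM}.

Section~\ref{back} fixes the notation, and Section~\ref{main} contains the statements. Condition \eqref{crit} is analyzed in Section~\ref{indices}, and the proofs are completed in Section~\ref{proofs}.

\section{Background}\label{back}

The letter $C$ denotes positive constants that may change from line to line. We write $f\simeq g$ if $f\le Cg$ and $g\le Cf$.

\subsection{Young functions}
A Young function is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$, with $A(0)=0$, which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Its generalized inverse $A^{-1}$ is determined by
\begin{equation}\label{inv}
A(s)\le t\quad\text{if and only if}\quad s\le A^{-1}(t),\qquad\text{for $s,t\ge0$.}
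\end{equation}
Let $\CC$ be the cone of all continuous, concave, non-decreasing functions $\Phi\colon[0,\infty)\to[0,\infty)$ that do not vanish identically. By \eqref{inv}, the epigraph of $A$ is the mirror image of the subgraph of $A^{-1}$. Hence $A\mapsto A^{-1}$ is a bijection from the Young functions onto $\CC$. If $\Phi\in\CC$, then $\Phi(t)/t$ is positive and non-increasing, and so
\begin{equation}\label{conc}
\Phi(s)\le\Phi(t)\max\{1,s/t\}\quad\text{for $s\ge0$ and $t>0$.}
\end{equation}
We say that $A$ dominates $B$ near zero [near infinity] if $B(t)\le A(Ct)$ for small [large] $t$. Two Young functions that dominate each other there are called equivalent near zero [near infinity].

\subsection{Boyd indices}
Let $h_A(\lambda)=\limsup_{t\to\infty}A^{-1}(\lambda t)/A^{-1}(t)$. The local lower and upper Boyd indices of $A$ are
\[
i_A=\sup_{\lambda>1}\frac{\log\lambda}{\log h_A(\lambda)},\qquad
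I_A=\inf_{0<\lambda<1}\frac{\log\lambda}{\log h_A(\lambda)},
\]
where a quotient is read as $\infty$ if $h_A(\lambda)=1$. We say that a positive function $f$ on $[1,\infty)$ has \emph{power growth} if there exist $C,\delta>0$ such that
\[
f(s)\le C(s/t)^\delta f(t)\quad\text{for $1\le s\le t$.}
\]
If $f(s)\simeq f(t)$ for $1\le s\le t\le2s$, this is equivalent to
\begin{equation}\label{onestep}
\limsup_{t\to\infty}\frac{f(t/K)}{f(t)}<1\quad\text{for some $K>1$.}
\end{equation}
Indeed, one implication follows by taking $K$ large, and the other by iterating the inequality $f(t/K)\le K^{-\delta}f(t)$, valid for some $\delta>0$ and all large $t$.

Let $0\le\sigma<1$, and read $1/0$ as $\infty$. By definition, $I_A<1/\sigma$ if and only if $h_A(\lambda)<\lambda^\sigma$ for some $\lambda<1$, and $i_A>1/\sigma$ if and only if the same holds for some $\lambda>1$. Thus, by \eqref{onestep},
\begin{align}
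I_A<1/\sigma\quad&\text{if and only if $A^{-1}(t)\,t^{-\sigma}$ has power growth,}\label{upper}\\
i_A>1/\sigma\quad&\text{if and only if $t^{\sigma}/A^{-1}(t)$ has power growth.}\label{lower}
\end{align}

\subsection{Orlicz spaces}
The space $L^A(\Omega)$ is normed by $\|f\|_{L^A}=\inf\{\lambda>0:\int_\Omega A(|f|/\lambda)\dd x\le1\}$. In particular,
\begin{equation}\label{chi}
\|\chi_E\|_{L^A}=\frac1{A^{-1}(1/|E|)}.
\end{equation}
Since $A(0)=0$, Jensen's inequality gives
\begin{equation}\label{jensen}
t\int_E|f|\dd x\le A^{-1}\Bigl(t\int_EA(|f|)\dd x\Bigr)\quad\text{if $0<t\le1/|E|$.}
\end{equation}
If $|\Omega|<\infty$, then $L^A(\Omega)\to L^1(\Omega)$, and
\begin{equation}\label{incl}
A^{-1}\le C\widehat A^{-1}\text{ on $[1,\infty)$}\quad\text{implies}\quad L^A(\Omega)\to L^{\widehat A}(\Omega),
\end{equation}
because $\widehat A(s/C)\le1+A(s)$ for $s\ge0$, by \eqref{inv}.

\subsection{Orlicz-Sobolev spaces}
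The Banach space $W^{m,A}(\Omega)$ consists of the $m$-times weakly differentiable functions $u$ with finite norm $\sum_{j=0}^m\|\nabla^ju\|_{L^A}$. Its closed subspace $W^{m,A}_0(\Omega)$ consists of those $u$ whose extension by $0$ belongs to $W^{m,A}(\rn)$. If $u$ is smooth and supported in a ball of radius $R$ contained in $\Omega$, then $|u(x)|\le\int_0^{2R}|\nabla u(x+te_1)|\dd t$. Applying this to $u$ and to its derivatives, we get
\begin{equation}\label{poinc}
\|u\|_{W^{m,A}}\le C\|\nabla^mu\|_{L^A},
\end{equation}
with $C=C(n,m,R)$.

We need two classical facts, for which see \cite[Chapter 1]{Mazya}. The first is the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{L^{\frac n{n-1}}(\rn)}\le C\|\nabla v\|_{L^1(\rn)}\quad\text{for $v\in W^{1,1}(\rn)$.}
\end{equation}
The second is the pointwise bound given by Sobolev's integral representation: if $1\le j<n$, then
\begin{equation}\label{rep}
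|u(x)|\le C\int_{\rn}\frac{|\nabla^ju(y)|}{|x-y|^{n-j}}\dd y\quad\text{a.e., for $u\in W^{j,1}(\rn)$.}
\end{equation}
Both pass from $C_c^\infty(\rn)$ to the stated spaces by density.

\subsection{Reduction principles}\label{red}
This subsection is used only for Corollary~\ref{cor}. Given $\gamma\in[n-m,n]$, consider the boundedness property
\begin{equation}\label{hardy}
H_\gamma\colon L^A(0,1)\to L^B(0,1),\qquad\text{where}\quad H_\gamma f(s)=\int_{s^{n/\gamma}}^1f(r)\,r^{\frac mn-1}\dd r.
\end{equation}
The following results are stated in this form in \cite[Section 2.6]{CM}.
\begin{enumerate}[(a)]
\item If $\Omega$ is a John domain, then $W^{m,A}(\Omega)\to L^B(\Omega)$ if and only if \eqref{hardy} holds with $\gamma=n$; see \cite[Theorem 6.1]{CPS}.
\item One has $W^{m,A}(\rn)\to L^B(\rn)$ if and only if \eqref{hardy} holds with $\gamma=n$ and $A$ dominates $B$ near zero; see \cite{ACPS}.
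\item Let $\Omega$ be a bounded Lipschitz domain, and let $\mu$ be a Borel measure on $\overline\Omega$. Assume that every ball of radius $r$ has $\mu$-measure at most $Cr^\gamma$, and that all small balls centered at some fixed point of $\overline\Omega$ have $\mu$-measure at least $r^\gamma/C$. Then the trace embedding $W^{m,A}(\Omega)\to L^B(\overline\Omega,\mu)$ holds if and only if \eqref{hardy} does; see \cite{CPSF}.
\end{enumerate}

\section{Main results}\label{main}

From now on $1\le m<n$ and $\alpha=m/n$. Given a Young function $B$, set
\begin{equation}\label{G}
G(t)=\begin{cases}t\,B^{-1}(1)&\text{if $0\le t<1$,}\\[2pt]
t\displaystyle\inf_{1\le s\le t}B^{-1}(s)\,s^{\alpha-1}&\text{if $t\ge1$,}\end{cases}
\qquad\quad B_n(t)=\int_0^t\frac{G^{-1}(s)}s\dd s,
\end{equation}
and let $g(t)=t^{-\alpha}G(t)$ for $t>0$.

\begin{remark}\label{rem}
Since $B^{-1}$ is non-decreasing, for $t\ge1$ we have
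\begin{equation}\label{ginf}
g(t)=\inf_{1\le s\le t}B^{-1}(s)\,(t/s)^{1-\alpha}=\inf_{s\ge1}B^{-1}(s)\max\{1,t/s\}^{1-\alpha}.
\end{equation}
Hence $g\le B^{-1}$ on $[1,\infty)$. Moreover, on $(0,\infty)$,
\begin{equation}\label{mono}
g(t)\text{ is non-decreasing,}\quad\text{and}\quad g(t)\,t^{\alpha-1}=G(t)/t\text{ is non-increasing.}
\end{equation}
So $G$ is an increasing homeomorphism of $[0,\infty)$, and $G^{-1}(s)/s$ is non-decreasing. It follows that $B_n$ is a Young function, and that $G^{-1}(t/2)\le B_n(t)\le G^{-1}(t)$. Equivalently,
\begin{equation}\label{GBn}
G\le B_n^{-1}\le2G.
\end{equation}
By \eqref{upper}, therefore, $I_{B_n}<n/m$ if and only if $g$ has power growth.
\end{remark}

The following is \cite[Theorem 3.2]{CM}.

\begin{theorem}[Optimal Orlicz-Sobolev domain]\label{thm}
Let $\Omega$ be a nonempty open set in $\rn$ with $|\Omega|<\infty$, let $1\le m<n$, and let $B$ be a Young function.
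\begin{enumerate}[\rm(i)]
\item If $I_{B_n}<n/m$, then $W^{m,B_n}_0(\Omega)\to L^B(\Omega)$, and $W^{m,B_n}_0(\Omega)$ is the optimal Orlicz-Sobolev domain in \eqref{sob0}.
\item Otherwise there is no optimal domain. In fact, each space $W^{m,A}_0(\Omega)$ satisfying \eqref{sob0} is strictly contained in another Orlicz-Sobolev space $W^{m,\widehat A}_0(\Omega)$ satisfying \eqref{sob0}.
\item If $i_B>\frac n{n-m}$, then $B_n^{-1}(t)\simeq B^{-1}(t)\,t^{m/n}$ for $t\ge1$, and $I_{B_n}<n/m$ if and only if $I_B<\infty$.
\end{enumerate}
\end{theorem}

To state the criterion behind our proof, let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. For integers $l\ge0$, define
\[
S_l(\Phi)=\sup\Bigl\{\sum_{k=0}^l2^{-k\alpha}\Phi(2^k\eps_k):\ \eps_k\ge0,\ \sum_{k=0}^l\eps_k\le1\Bigr\},
\qquad N_B(\Phi)=\sup_{l\ge0}\frac{S_l(\Phi)}{B^{-1}(2^l)}.
\]

\begin{theorem}[Discrete criterion]\label{thmcrit}
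Let $\Omega$ and $m$ be as in Theorem~\ref{thm}, and let $A$ and $B$ be Young functions. Then \eqref{sob0} holds if and only if $N_B(A^{-1})<\infty$.
\end{theorem}

\begin{example}
If $A(t)=t^{n/m}$, then $S_l(A^{-1})=\sup\sum_{k=0}^l\eps_k^\alpha=(l+1)^{1-\alpha}$. Theorem~\ref{thmcrit} thus recovers the classical fact that $\exp L^{\frac n{n-m}}(\Omega)$ is the optimal Orlicz target for $W^{m,n/m}_0(\Omega)$. This target has $i_B=I_B=\infty$, so by Theorem~\ref{thm} it admits no optimal domain.
\end{example}

The next statement corresponds to Theorems 3.4, 3.9(ii) and 3.10 of \cite{CM}.

\begin{corollary}[Related embeddings]\label{cor}
Let $1\le m<n$. The conclusions of Theorem~\ref{thm} also hold for each of the following embeddings:
\begin{enumerate}[\rm(a)]
\item $W^{m,A}(\Omega)\to L^B(\Omega)$, where $\Omega$ is a John domain;
\item $W^{m,A}(\rn)\to L^B(\rn)$, the optimal domain in {\rm(i)} being built upon a Young function equivalent to $B_n$ near infinity and to $B$ near zero;
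\item $W^{m,A}(\Omega)\to L^B(\overline\Omega,\mu)$, with $\Omega$, $\mu$ and $\gamma$ as in Subsection~\ref{red}{\rm(c)}, provided that $B$ is replaced with the Young function $B^{n/\gamma}$ in \eqref{G} and in {\rm(iii)}.
\end{enumerate}
\end{corollary}

In connection with (c), note that the inverse of $B^{n/\gamma}$ is $B^{-1}(t^{\gamma/n})$, and that its Boyd indices are $n/\gamma$ times those of $B$.

\section{Boyd indices and optimal Orlicz domains}\label{indices}

Two properties are immediate from the definitions. First,
\begin{equation}\label{Sl}
2^{-l\alpha}\Phi(2^l)\le S_l(\Phi)\le\sum_{k=0}^l2^{-k\alpha}\Phi(2^k).
\end{equation}
Second, for finite or countable sums with coefficients $c_i>0$,
\begin{equation}\label{sub}
\Phi\le\sum_ic_i\Phi_i\quad\text{implies}\quad N_B(\Phi)\le\sum_ic_iN_B(\Phi_i).
\end{equation}
By \eqref{Sl}, $N_B$ is finite on constant functions. Hence, by \eqref{sub},
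\begin{equation}\label{near}
\text{if $N_B(\Phi)<\infty$ and $\Psi\le C\Phi$ on $[1,\infty)$, then $N_B(\Psi)<\infty$.}
\end{equation}

The first lemma says that $G$ bounds every admissible $\Phi$, and that $\Phi$ can be improved unless it is comparable to $G$.

\begin{lemma}\label{envelope}
Let $\Phi\in\CC$ satisfy $N_B(\Phi)<\infty$.
\begin{enumerate}[\rm(i)]
\item One has $\Phi\le2N_B(\Phi)\,G$ on $[1,\infty)$.
\item If $G/\Phi$ is unbounded on $[1,\infty)$, then there exists $\widehat\Phi\in\CC$ such that $N_B(\widehat\Phi)<\infty$, $\Phi\le\widehat\Phi\le\Phi+G$, and $\widehat\Phi/\Phi$ is unbounded on $[1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $1\le s\le t$, and choose $l$ with $2^l\le s<2^{l+1}$. By \eqref{conc} and \eqref{Sl},
\[
\frac{\Phi(t)}t\le\frac{\Phi(2^l)}{2^l}\le N_B(\Phi)\,B^{-1}(2^l)\,2^{l(\alpha-1)}\le2N_B(\Phi)\,B^{-1}(s)\,s^{\alpha-1}.
\]
Now take the infimum over $s$.

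(ii) For $\tau\ge1$, let $\Theta_\tau(t)=G(\tau)\min\{1,t/\tau\}$. Then $\Theta_\tau\in\CC$, and $\Theta_\tau\le G$ by \eqref{mono}. The numbers $a_k=2^{-k\alpha}\Theta_\tau(2^k)$ form a geometric progression with ratio $2^{1-\alpha}$ in the range $2^k\le\tau$, and one with ratio $2^{-\alpha}$ in the range $2^k>\tau$. Therefore
\[
S_l(\Theta_\tau)\le\sum_{k=0}^la_k\le C\max_{k\le l}a_k\le C\max_{k\le l}g(2^k)\le CB^{-1}(2^l).
\]
That is, $N_B(\Theta_\tau)\le C$, with $C$ depending only on $\alpha$. Choose $\tau_i\ge1$ with $G(\tau_i)\ge4^i\Phi(\tau_i)$, and set
\[
\widehat\Phi=\Phi+\sum_{i=1}^\infty2^{-i}\,\Theta_{\tau_i}.
\]
The series converges locally uniformly and its sum is at most $G$. In particular, $\widehat\Phi\in\CC$. Moreover, $N_B(\widehat\Phi)<\infty$ by \eqref{sub}, and $\widehat\Phi(\tau_i)\ge2^{-i}G(\tau_i)\ge2^i\Phi(\tau_i)$.
\end{proof}

It remains to decide when $G$ itself is admissible.

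\begin{lemma}\label{index}
One has $N_B(G)<\infty$ if and only if $I_{B_n}<n/m$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem}, the index condition means that $g$ has power growth. If it holds, then \eqref{Sl} gives
\[
S_l(G)\le\sum_{k=0}^lg(2^k)\le Cg(2^l)\le CB^{-1}(2^l).
\]

Conversely, assume that $N=N_B(G)<\infty$. Note that $N\ge1$, since $S_0(G)=B^{-1}(1)$. Fix a positive integer $J$ with $NJ^{\alpha-1}\le\frac12$, and let $K=J2^J$. We claim that
\begin{equation}\label{claim}
g(s/K)\le\tfrac12B^{-1}(s)\quad\text{for $s\ge1$.}
\end{equation}
If $s\le2^J$, then $g(s/K)\le g(1/J)=J^{\alpha-1}B^{-1}(1)$, and \eqref{claim} follows. Otherwise, $2^l\le s<2^{l+1}$ for some $l\ge J$. Take $\eps_k=1/J$ for $l-J<k\le l$, and $\eps_k=0$ for all other $k$. For those $J$ indices one has $2^k/J\ge s/K$, and so
\[
NB^{-1}(s)\ge S_l(G)\ge\sum_{l-J<k\le l}2^{-k\alpha}G(2^k/J)=J^{-\alpha}\sum_{l-J<k\le l}g(2^k/J)\ge J^{1-\alpha}g(s/K).
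\]
This proves \eqref{claim}. If $1\le s\le t$, then \eqref{mono} and \eqref{claim} yield
\[
g(t/K)\le(t/s)^{1-\alpha}g(s/K)\le\tfrac12B^{-1}(s)\,(t/s)^{1-\alpha}.
\]
Taking the infimum over $s$ and using \eqref{ginf}, we get $g(t/K)\le\frac12g(t)$ for $t\ge1$. By \eqref{onestep}, $g$ has power growth.
\end{proof}

\section{Proof of the main results}\label{proofs}

Let $q=\frac n{n-m}=\frac1{1-\alpha}$. A translation or a dilation of $\Omega$ changes all the norms in \eqref{sob0} by bounded factors. In proving Theorems~\ref{thm} and~\ref{thmcrit}, we may thus assume that $0\in\Omega$ and $|\Omega|=1$.

We first bound a Sobolev function by a series with one term for each dyadic scale. Only the derivatives of order $m-1$ are truncated, so no higher-order chain rule is needed.

\begin{lemma}\label{decomp}
Let $u\in W^{m,A}_0(\Omega)$ satisfy $\int_\Omega A(|\nabla^mu|)\dd x\le1$. Then there exist numbers $\eps_k\ge0$ with $\sum_{k\ge0}\eps_k\le1$, and functions $w_k\ge0$ with $\|w_k\|_{L^\infty}\le2^{-k\alpha}$ and $\|w_k\|_{L^q}\le2^{-k}$, such that
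\[
|u|\le C\sum_{k=0}^\infty A^{-1}(2^k\eps_k)\,w_k\quad\text{a.e.}
\]
The constant $C$ depends only on $n$ and $m$.
\end{lemma}

\begin{proof}
Extend $u$ by $0$, so that $u\in W^{m,1}(\rn)$, and let $v=|\nabla^{m-1}u|$. Then $v\in W^{1,1}(\rn)$, $|\nabla v|\le|\nabla^mu|$, and $v=0$ a.e.\ outside $\Omega$. Let $\lambda_k$ be the least $\lambda\ge0$ such that $|\{v>\lambda\}|\le2^{-k}$. Then $0=\lambda_0\le\lambda_1\le\cdots$, and
\[
|\{v>\lambda_k\}|\le2^{-k}\le|\{v\ge\lambda_k\}|.
\]
Set
\[
F_k=\{v>\lambda_k\},\qquad E_k=\{\lambda_k<v<\lambda_{k+1}\},\qquad\eps_k=\int_{E_k}A(|\nabla^mu|)\dd x.
\]
The sets $E_k$ are pairwise disjoint, whence $\sum_k\eps_k\le1$. The truncation $v_k=\min\{v,\lambda_{k+1}\}-\min\{v,\lambda_k\}$ has gradient $\chi_{E_k}\nabla v$, and equals $\lambda_{k+1}-\lambda_k$ on a set of measure at least $2^{-k-1}$. Since $|E_k|\le2^{-k}$, inequalities \eqref{GN} and \eqref{jensen} give
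\[
(\lambda_{k+1}-\lambda_k)\,2^{-k(1-\frac1n)}\le C\int_{E_k}|\nabla^mu|\dd x\le C\,2^{-k}A^{-1}(2^k\eps_k).
\]
As $v=\sum_kv_k$ a.e.\ and $v_k\le(\lambda_{k+1}-\lambda_k)\chi_{F_k}$, it follows that
\begin{equation}\label{vbound}
v\le C\sum_{k=0}^\infty A^{-1}(2^k\eps_k)\,2^{-k/n}\chi_{F_k}.
\end{equation}
If $m=1$, the functions $w_k=2^{-k/n}\chi_{F_k}$ have the required properties.

If $m\ge2$, let $\kappa(x)=|x|^{m-1-n}$ and $w_k=2^{-k/n}\,\kappa*\chi_{F_k}$. The bound for $|u|$ follows from \eqref{vbound} and from \eqref{rep} with $j=m-1$. Write $\rho=2^{-k/n}$, so that $|F_k|\le\rho^n$. For $p\in\{q,\infty\}$ we have $(n-m+1)p>n$, and Young's convolution inequality yields
\[
\|w_k\|_{L^p}\le\rho\,\|\kappa\|_{L^1(|x|<\rho)}\|\chi_{F_k}\|_{L^p}+\rho\,\|\kappa\|_{L^p(|x|\ge\rho)}\|\chi_{F_k}\|_{L^1}\le C\rho^{m+\frac np}.
\]
The right-hand side equals $C2^{-k\alpha}$ if $p=\infty$, and $C2^{-k}$ if $p=q$. Dividing each $w_k$ by $C$ completes the proof.
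\end{proof}

The series is estimated pointwise by the following numerical inequality.

\begin{lemma}\label{point}
Let $\Phi\in\CC$, and let $\eps_k\ge0$ satisfy $\sum_{k\ge0}\eps_k\le1$. Let $w_k\in[0,2^{-k\alpha}]$ be numbers such that $W=\sum_{k\ge0}2^k\eps_kw_k<\infty$. Then
\[
\sum_{k=0}^\infty\Phi(2^k\eps_k)\,w_k\le C\,N_B(\Phi)\,B^{-1}(1+2W^q),
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Let $l$ be the least nonnegative integer with $2^l\ge W^q$. Then $2^l\le1+2W^q$ and $2^{-l}W\le2^{-l\alpha}$. The terms with $k\le l$ add up to at most $S_l(\Phi)$. For the others, use the bound $\Phi(2^k\eps_k)\le\Phi(2^l)(1+2^{k-l}\eps_k)$ from \eqref{conc}, and then \eqref{Sl}, to get
\[
\sum_{k>l}\Phi(2^k\eps_k)\,w_k\le\Phi(2^l)\Bigl(\sum_{k>l}2^{-k\alpha}+2^{-l}W\Bigr)\le C\,2^{-l\alpha}\Phi(2^l)\le C\,S_l(\Phi).
\]
Finally, $S_l(\Phi)\le N_B(\Phi)B^{-1}(2^l)\le N_B(\Phi)B^{-1}(1+2W^q)$.
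\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thmcrit}]
Assume that $N_B(A^{-1})<\infty$, and let $u\in W^{m,A}_0(\Omega)$ have norm at most $1$. With $\eps_k$ and $w_k$ as in Lemma~\ref{decomp}, set $W=\sum_k2^k\eps_kw_k$. By the triangle inequality, $\|W\|_{L^q}\le\sum_k\eps_k\le1$. Lemma~\ref{point}, applied at almost every point, and \eqref{inv} give
\[
B(|u|/C)\le1+2W^q\quad\text{a.e.,}
\]
with $C$ independent of $u$. Thus $\int_\Omega B(|u|/C)\dd x\le3$, and $\|u\|_{L^B}\le3C$ by convexity. This proves \eqref{sob0}.

For the converse, choose $R>0$ such that the balls $D_k=\{|x|<2^{-k/n}R\}$, $k\ge0$, lie in $\Omega$. Then $|D_k|=2^{-k}|D_0|\le2^{-k}$. Fix $\eta\in C_c^\infty(D_0)$ with $\eta=1$ on $D_1$, let $M=\max|\nabla^m\eta|$, and set
\begin{equation}\label{eta}
\eta_k(x)=2^{-k\alpha}\eta(2^{k/n}x).
\end{equation}
Then $\eta_k=2^{-k\alpha}$ on $D_{k+1}$, and $|\nabla^m\eta_k|\le M\chi_{D_k\setminus D_{k+1}}$. Given $\eps_0,\dots,\eps_l\ge0$ with sum at most $1$, let $u=\sum_{k=0}^lA^{-1}(2^k\eps_k)\,\eta_k$. The annuli $D_k\setminus D_{k+1}$ are disjoint, so by \eqref{inv}
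\[
\int_\Omega A(|\nabla^mu|/M)\dd x\le\sum_{k=0}^l|D_k|\,2^k\eps_k\le1.
\]
If \eqref{sob0} holds, then $\|u\|_{L^B}\le C$ by \eqref{poinc}, with $C$ independent of $l$ and of the $\eps_k$. On $D_{l+1}$, the function $u$ is constant and equals $\sum_{k=0}^l2^{-k\alpha}A^{-1}(2^k\eps_k)$. By \eqref{chi} and \eqref{conc}, this sum is at most $CB^{-1}(1/|D_{l+1}|)\le CB^{-1}(2^l)$. Hence $N_B(A^{-1})<\infty$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm}]
(i) By Lemma~\ref{index} and \eqref{GBn}, $N_B(B_n^{-1})<\infty$. The embedding then follows from Theorem~\ref{thmcrit}. If $A$ satisfies \eqref{sob0}, then Theorem~\ref{thmcrit}, Lemma~\ref{envelope}(i) and \eqref{GBn} give $A^{-1}\le CB_n^{-1}$ on $[1,\infty)$. By \eqref{incl}, $W^{m,A}_0(\Omega)\to W^{m,B_n}_0(\Omega)$.

(ii) Let $A$ satisfy \eqref{sob0}, and let $\Phi=A^{-1}$. Then $N_B(\Phi)<\infty$ by Theorem~\ref{thmcrit}, whereas $N_B(G)=\infty$ by Lemma~\ref{index}. In view of \eqref{near}, $G/\Phi$ is unbounded on $[1,\infty)$. Let $\widehat\Phi$ be given by Lemma~\ref{envelope}(ii), and let $\widehat A$ be the Young function with inverse $\widehat\Phi$. By \eqref{incl} and Theorem~\ref{thmcrit},
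\[
W^{m,A}_0(\Omega)\to W^{m,\widehat A}_0(\Omega)\to L^B(\Omega).
\]
To see that the first inclusion is strict, consider the functions \eqref{eta}. They are supported in $D_k$, their derivatives of order at most $m$ are bounded uniformly in $k$, and $|\nabla^m\eta_k|\ge M/2$ on a set whose measure is a fixed positive multiple of $2^{-k}$. Hence, by \eqref{chi} and \eqref{conc},
\[
\|\eta_k\|_{W^{m,A}}\simeq1/\Phi(2^k),\qquad\|\eta_k\|_{W^{m,\widehat A}}\simeq1/\widehat\Phi(2^k).
\]
Since $\widehat\Phi/\Phi$ is unbounded on $[1,\infty)$, it is unbounded along the powers of $2$, by \eqref{conc}. The two norms are therefore inequivalent, and the two spaces differ by the open mapping theorem.

(iii) By \eqref{lower} with $\sigma=1-\alpha$, we have $B^{-1}(t)\le CB^{-1}(s)(t/s)^{1-\alpha}$ for $1\le s\le t$. Thus \eqref{ginf} gives $g\simeq B^{-1}$ on $[1,\infty)$, and the formula for $B_n^{-1}$ follows from \eqref{GBn}. Also, $g$ has power growth if and only if $B^{-1}$ has. By Remark~\ref{rem} and by \eqref{upper} with $\sigma=0$, this says that $I_{B_n}<n/m$ if and only if $I_B<\infty$.
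\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor}]
Let $\Phi=A^{-1}$ and $Q_k=(2^{-k-1},2^{-k})$. We show that \eqref{hardy} holds if and only if $N_{B^{n/\gamma}}(\Phi)<\infty$.

Assume the latter. Given $f\ge0$ with $\int_0^1A(f)\dd r\le1$, set $\eps_k=\int_{Q_k}A(f)\dd r$ and $w_k=2^{-k\alpha}\chi_{(0,2^{-k\gamma/n})}$. By \eqref{jensen}, $H_\gamma f\le2\sum_k\Phi(2^k\eps_k)w_k$. With $p=\frac\gamma{n-m}\ge1$ we have $\|w_k\|_{L^p}=2^{-k}$, so $W=\sum_k2^k\eps_kw_k$ satisfies $\|W\|_{L^p}\le1$. Lemma~\ref{point}, applied to $B^{n/\gamma}$, gives
\[
B(H_\gamma f/C)\le(1+2W^q)^{\gamma/n}\le1+2W^p,
\]
and \eqref{hardy} follows by integration.

Conversely, if $\eps_k\ge0$ and $\sum_k\eps_k\le1$, then $f=\sum_{k=0}^l\Phi(2^k\eps_k)\chi_{Q_k}$ satisfies $\|f\|_{L^A}\le1$. Moreover, $H_\gamma f\ge\frac12\sum_{k=0}^l2^{-k\alpha}\Phi(2^k\eps_k)$ on $(0,2^{-(l+1)\gamma/n})$. Thus \eqref{hardy} and \eqref{chi} imply that $S_l(\Phi)\le CB^{-1}(2^{l\gamma/n})$, as claimed.

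By Subsection~\ref{red}, embeddings (a) and (c) therefore obey the criterion of Theorem~\ref{thmcrit}, with $B$ and $B^{n/\gamma}$, respectively. The proof of Theorem~\ref{thm} applies to them unchanged.

In case (b), the criterion is supplemented by the requirement that $A$ dominate $B$ near zero. By \eqref{near}, this requirement is independent of the finiteness of $N_B(A^{-1})$. If $I_{B_n}<n/m$, the embedding thus holds exactly when $A$ dominates $B_n$ near infinity and $B$ near zero, which gives (i). For (ii), observe that $\Phi\le\widehat\Phi\le\Phi+G\le C\Phi$ on $[0,1]$, by \eqref{conc}. Hence $\widehat A\le A$ everywhere, and $\widehat A$ still dominates $B$ near zero. The rest of the argument is the same.
\end{proof}

\end{document}
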